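\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\pa}{\mathbin{\Vert}}
\newcommand{\se}{\mathbin{\bowtie}}

\begin{document}

\title{Optimal Zero-free Intervals\\ for Multivariate Tutte Polynomials\\ of Graphs and Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $0<q\le 32/27$, $q\ne1$, Jackson and Sokal found intervals of edge weights on which the multivariate Tutte polynomial of every non-separable graph with at least $m$ edges has a prescribed sign. They obtained the optimal self-dual interval for $m\le4$ when $q<1$, and for $m\le3$ when $q>1$. We determine it exactly for every $m$, for graphs and for matroids. The extremal graphs are given by Huffman's algorithm. We also give a finite necessary and sufficient condition for an arbitrary set of weights to have this sign property. Both results rest on the fact that, on the diamond interval, series-parallel graphs minimize the signed polynomial among connected matroids of given rank and size. Finally, we show that the whole closed diamond interval is zero-free for all but finitely many 3-connected matroids, and we find exactly the $q$ for which it is zero-free for all connected matroids that are not series-parallel.
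\end{abstract}

\noindent{\bf Mathematics Subject Classification (MSC) codes:} 05C31 (Primary); 05B35, 05C15, 82B20 (Secondary).

\section{Introduction}

The multivariate Tutte polynomial of a matroid $M$ with ground set $E$ and rank function $r$ is
\[
 \Zt_M(q,\bv)=\sum_{A\subseteq E}q^{-r(A)}\prod_{e\in A}v_e ,
\]
and that of a graph $G$ with $n$ vertices is $Z_G=q^n\Zt_{M(G)}$. Jackson and Sokal \cite{JS} extended to this polynomial the zero-free intervals $(0,1)$ and $(1,32/27]$ of chromatic and characteristic polynomials \cite{J93,EHJ}.

To state their results, fix $q>0$ with $q\ne1$, and put $t=1-q$. For $m\ge2$, call a set $\V\subseteq\mathbb R$ \emph{$m$-admissible} if
\begin{equation}\label{sign}
 (-1)^{r(M)}\,t\,\Zt_M(q,\bv)>0\qquad\text{for all }\bv\in\V^E
\end{equation}
holds for every connected (that is, 2-connected) matroid $M$ with at least $m$ elements. Suppose that a graph has $n$ vertices, $c$ components and $b$ blocks, each with at least $m$ edges. On an $m$-admissible set, $Z_G$ is then nonzero, with sign $(-1)^{n+c}$ if $q<1$ and $(-1)^{n+c+b}$ if $q>1$.

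For $q\le32/27$ define $s\in[1/3,1)$ by $q=(1+s)^2(1-s)$. The \emph{diamond interval} of \cite{JS} is
\[
 I=[-1-s,\;s^2-1];
\]
its right endpoint is the middle root of $v^3-2qv-q^2$. A set is \emph{self-dual} if it is invariant under $v\mapsto q/v$. The self-dual open subintervals of $I$ have the form
\[
 \V(u)=\Bigl(-(1+u),\;-\frac q{1+u}\Bigr),\qquad u\le s.
\]

\begin{theorem}[Jackson and Sokal {\cite[Sections 7--9]{JS}}]\label{thm.JS}\leavevmode
\begin{itemize}
\item[(a)] If $q<1$, then $\V(u)$ is $m$-admissible for $m=2$ and $u=t^{1/2}$, for $m=3$ and $u$ the positive root of $u^3+tu^2-tu-t$, and for $m=4$ and $u=t^{1/4}$.
\item[(b)] If $1<q\le9/8$, then $\V(u)$ is $m$-admissible for $m=2$ and $u=q-1+\sqrt{q^2-q}$, and for $m=3$ and $u=(q-1)^{1/3}$.
\item[(c)] If $9/8<q\le32/27$, then $I$ is $2$-admissible.
\item[(d)] If a nonempty set $\V$ is $m$-admissible for some $m$, then $q\le32/27$ and $\V\subseteq I$.
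\end{itemize}
\end{theorem}

The situation outside $I$ has since been studied by Goldberg and Jerrum \cite{GJ}, who proved hardness results for computing the sign, and by Ok and Perrett \cite{OP}, who proved density of the zeros for $q\le 32/27$ and negative $v\notin I$. Inside $I$, Theorem~\ref{thm.JS} leaves the problem of finding the best interval for each $m$ when $q\le9/8$. The method of \cite{JS} requires one to examine every connected matroid with $m$ elements.

Our first result solves this problem for all $m$. Put
\begin{equation}\label{circ}
 a\circ b=\frac{ab-t}{1-ab},
\end{equation}
and define the \emph{$m$-sequence} of a number $u$ by
\begin{equation}\label{seq}
 w_1=\dots=w_m=u,\qquad w_{m+i}=w_{2i-1}\circ w_{2i}\quad(1\le i\le m-2).
\end{equation}

\begin{theorem}\label{thm.opt}
Let $0<q\le9/8$, $q\ne1$, and $m\ge2$. There is a unique $u_m\in(0,s]$ whose $m$-sequence is positive and ends in two terms $a,b$ satisfying
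\begin{equation}\label{crit}
 ab=\begin{cases}1-q&\text{if }q<1,\\ (q-1)(1+a+b)&\text{if }q>1.\end{cases}
\end{equation}
The interval $\V_m=\V(u_m)$ has the following properties.
\begin{itemize}
\item[(a)] $\V_m$ is $m$-admissible.
\item[(b)] Some non-separable series-parallel graph with $m$ edges has $Z_G(q,\bv)=0$ with every $v_e$ an endpoint of $\V_m$. Every self-dual $m$-admissible interval is contained in $\V_m$, and no open interval properly containing $\V_m$ is $m$-admissible.
\item[(c)] If $q<1$ and $m=2^k$, or if $q>1$ and $m=3\cdot2^k$, then every $m$-admissible set is contained in $\V_m$.
\item[(d)] We have $u_{2m}=\sqrt{(u_m+t)/(1+u_m)}$. If $q=9/8$, then $u_m=s$. If $q<9/8$, then $u_2<u_3<\dots<s$ and, for fixed $q$,
\[
 s-u_m=\Theta(m^{-\alpha}),\qquad \alpha=\log_2\frac{2s}{1-s}.
\]
\end{itemize}
\end{theorem}

For example, when $q<1$ the number $u_5$ is a root of $u^5-tu^3+tu^2-t$, and $u_8=t^{1/8}(1-t^{1/4}+t^{1/2})^{1/2}$. When $q=1+\rho^3>1$ we have $u_6=\sqrt{\rho(1-\rho)}$. Part (d) confirms the conjecture in \cite[Section 7]{JS} that the maximal intervals can be chosen strictly increasing, and it contains the limiting statements \cite[Conjectures 10.1 and 10.2]{JS}. It also shows that the crossover at $q=9/8$ is the same for all $m$, contrary to the guess in \cite[Section 10]{JS}.

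For sets that need not be self-dual, or even intervals, we have a finite criterion. It replaces the sufficient condition of \cite[Theorems 6.1 and 6.4]{JS} by a necessary and sufficient one, with no hypothesis of closure under series or parallel connection.

\begin{theorem}\label{thm.sets}
Let $q>0$, $q\ne1$, and $m\ge2$. A nonempty set $\V$ is $m$-admissible if and only if $q\le32/27$, $\V\subseteq I$, and \eqref{sign} holds for the non-separable series-parallel graphs with $m$, $m+1$ and $m+2$ edges.
\end{theorem}

Behind both theorems is an inequality that compares values and not just signs.

\begin{theorem}\label{thm.min}
Let $0<q\le32/27$, $q\ne1$. Let $M$ be a connected matroid on $E$ with $|E|\ge2$, and let $\bv\in I^E$. Then there is a connected series-parallel matroid $N$ on $E$, of the same rank as $M$, such that
\[
 (-1)^{r(M)}\,t\,\Zt_M(q,\bv)\;\ge\;(-1)^{r(N)}\,t\,\Zt_N(q,\bv).
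\]
If $M$ is not series-parallel, the inequality can be taken strict.
\end{theorem}

For matroids that are not series-parallel we can therefore hope to use all of $I$, endpoints included. This is possible with no hypothesis on the size, except in a narrow window around $q=1$. The algebraic numbers below are defined in Section~\ref{sec.nonsp}.

\begin{theorem}\label{thm.nonsp}
Let $0<q\le32/27$, $q\ne1$, and $\V=I$. Then \eqref{sign} holds
\begin{itemize}
\item[(a)] for all non-separable graphs that are not series-parallel, if and only if\\ $q\notin[0.9900\ldots,\,1.0080\ldots]$;
\item[(b)] for all connected matroids that are not series-parallel, if and only if\\ $q\notin[0.9699\ldots,\,1.0289\ldots]$;
\item[(c)] for all but finitely many 3-connected matroids, whatever the value of $q$.
\end{itemize}
Here the graphs and matroids are understood to have at least two elements.
\end{theorem}

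The main new step is an operation that moves an element into parallel with another one instead of discarding it (Lemma~\ref{lem.move}). Unlike deletion-contraction, it preserves the number of elements. A different edge-moving operation, the compression of simple graphs, was applied to the Tutte polynomial by Kahl \cite{Kahl}. The optimization over series-parallel graphs is solved by Huffman's algorithm \cite{Huffman} with $\circ$ as the merging rule; see \cite{Parker} for other merging rules. Our exchange argument in Lemma~\ref{lem.exchange} is of the kind used for extremal trees in \cite{ARW}.

Section~\ref{sec.prelim} fixes notation. Theorems~\ref{thm.min} and~\ref{thm.sets} are proved in Sections~\ref{sec.min} and~\ref{sec.sets}. In Section~\ref{sec.huff} we solve the more general problem in which each element has its own self-dual interval, and in Section~\ref{sec.opt} we deduce Theorem~\ref{thm.opt}. Theorem~\ref{thm.nonsp} is proved in Section~\ref{sec.nonsp}, and Section~\ref{sec.further} lists some remaining questions.

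\section{The multivariate Tutte polynomial}\label{sec.prelim}

From now on $0<q\le32/27$ and $q\ne1$, so that $t=s^3+s^2-s\ne0$.

\subsection{Elementary identities}

We use the normalization
\[
 F_M(\bv)=t^{-1}(-q)^{r(M)}\Zt_M(q,\bv).
\]
This is affine in each $v_e$, and \eqref{sign} says that it is positive. To a weight $v<0$ we attach two \emph{coordinates},
\[
 y=1+v,\qquad x=1+\frac qv=\frac{t-y}{1-y}.
\]
Parallel connection $v\pa v'$ multiplies the $y$-coordinates, series connection $v\se v'$ multiplies the $x$-coordinates, and duality $v\mapsto q/v$ exchanges $x$ and $y$. The identities of \cite[Section 2]{JS} become
\begin{align}
 F_M&=F_{M\setminus e}-v_eF_{M/e}&&\text{if $e$ is not a loop or coloop},\label{dc}\\
 F_M&=F_{M\setminus e}\big|_{v_f\to v_e\pa v_f}&&\text{if $e,f$ are parallel},\label{par}\\
 F_M&=-(q+v_e+v_f)\,F_{M/e}\big|_{v_f\to v_e\se v_f}&&\text{if $e,f$ are in series},\label{ser}\\
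 F_{M^*}(\bv)&=q^{-r(M)}\Bigl(\prod_e(-v_e)\Bigr)F_M(q/\bv).\label{dual}
\end{align}
For the two-element circuit we have
\begin{equation}\label{two}
 F_{U_{1,2}}=1-y_1y_2/t.
\end{equation}

\subsection{Subintervals of the diamond interval}

The \emph{strength} of a weight $v<0$ is $\sigma(v)=\max(-x,-y)$. For $u>-1$ put
\[
 K(u)=\{v<0:\sigma(v)\le u\},\qquad p(u)=\frac{u+t}{1+u}.
\]
In either coordinate $K(u)$ is the interval $[-u,p(u)]$. Its left endpoint has $(x,y)=(p(u),-u)$, its right endpoint has $(x,y)=(-u,p(u))$, and its interior is $\V(u)$. The function $p$ is strictly increasing, and
\begin{equation}\label{pcirc}
 p(a\circ b)=ab,\qquad p(s)=s^2.
\end{equation}
Thus $I=K(s)$ is $[-s,s^2]$ in either coordinate, and it is closed under $\pa$ and $\se$. Since $s^2-1<-q/2$, the prefactor in \eqref{ser} is positive on $I$.

A \emph{weighted matroid} will mean a pair $(M,\bv)$ with $M$ connected, $|E|\ge2$ and $\bv\in I^E$. It is \emph{bad} if $F_M(\bv)\le0$. Badness is unaffected by duality and, when $|E|\ge3$, by series or parallel reduction.

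Put
\[
 u_*=\begin{cases}t/s&\text{if }t>0,\\ -t/s^2&\text{if }t<0.\end{cases}
\]
From $s^2-t=s(1-s^2)$ and $s^3+t=s(1+s)(2s-1)$ we see that $u_*\le s$ exactly when $q\le9/8$, with equality only at $q=9/8$.

\begin{lemma}\label{lem.ideal}
If $u_*\le u\le s$, then $K(u)\pa I\subseteq K(u)$ and $K(u)\se I\subseteq K(u)$. If $a,b\in[u_*,s]$, then $a\circ b\le a\circ s\le a$.
\end{lemma}

\begin{proof}
We have
\[
 p(u)-su=\frac{(s-u)(s^2u+t)}{s(1+u)}\ge0,\qquad
 u-sp(u)=\frac{(u+s^2)(su-t)}{s(1+u)}\ge0.
\]
So $p(u)>0$, and multiplication by any number in $[-s,s^2]$ maps $[-u,p(u)]$ into itself. The last assertion follows from \eqref{pcirc} and $ab\le as\le p(a)$.
\end{proof}

\subsection{Connectivity}

We refer to \cite{Oxley} for matroid theory. A \emph{series-parallel matroid} is one obtained from $U_{1,2}$ by series and parallel extensions. These are the cycle matroids of the non-separable series-parallel graphs with at least two edges. If $g$ is any edge of such a graph, then the other edges form a two-terminal series-parallel network between the ends of $g$ \cite{Duffin}. They can therefore be reduced to a single edge without touching $g$.

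A connected matroid $M$ with at least three elements is an iterated 2-sum, along a tree, of 3-connected \emph{pieces} with at least three elements each. Every 3-connected minor of $M$ with at least four elements is isomorphic to a minor of a piece \cite[Section 8.3]{Oxley}. When $|E|\ge4$, call $e$ \emph{flexible} if both $M\setminus e$ and $M/e$ are connected. An element of $M$ that lies in a piece with at least four elements is flexible, because 2-sums preserve connectedness. By considering a leaf of the tree we obtain the following.

\begin{lemma}\label{lem.flex}
A connected matroid with at least three elements has a series pair, a parallel pair, or three flexible elements.
\end{lemma}

\section{Series-parallel graphs are extremal}\label{sec.min}

We first show that a single well-placed weight forces the correct sign. The induction is that of \cite[Theorem 6.4]{JS}, with one distinguished element.

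\begin{lemma}\label{lem.one}
Let $(M,\bv)$ be bad and let $e\in E$. Then $|x_e|,|y_e|>|t|$. Moreover, one of $x_e,y_e$ is positive and the other is at most $-u_*$. In particular, a weighted matroid in which some coordinate vanishes has $F_M>0$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $v\in I$ such that $F_{U_{1,2}}(v,v')>0$ for all $v'\in I$. By \eqref{two} and $I\pa I\subseteq I$ we have $J\pa I\subseteq J$. By \eqref{dual}, $J$ is self-dual, so also $J\se I\subseteq J$.

We claim that a weighted matroid with some $v_e\in J$ has $F_M>0$. This holds by definition when $|E|=2$, and we proceed by induction. Reducing a series or parallel pair leaves a weight in $J$. If there is no such pair, apply \eqref{dc} to a flexible element other than $e$; both terms are positive. This proves the claim.

Hence in a bad weighted matroid $v_e\notin J$. So $y_ey'/t\ge1$ for some $y'\in[-s,s^2]$, which gives $|y_e|>|t|$. Dually $|x_e|>|t|$. It follows that $x_e=(t-y_e)/(1-y_e)$ and $y_e$ have opposite signs. By duality assume that $y_e<0$. Then $y'$ and $t$ have opposite signs, so $-y_e\ge|t|/|y'|\ge u_*$.
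\end{proof}

\begin{lemma}\label{lem.move}
Let $e,f$ be distinct flexible elements of a weighted matroid $(M,\bv)$. After interchanging $e$ and $f$ if necessary, we have
\[
 F_M>F_{M\setminus e}\big|_{v_f\to v_e\pa v_f}.
\]
\end{lemma}

\begin{proof}
Let $A$ be the value of $F_{M/e}$ at $v_f=-1$, and let $B$ be the value of $F_{M/f}$ at $v_e=-1$, the other weights being unchanged. By \eqref{dc},
\[
 A=F_{M/e\setminus f}+F_{M/e/f},\qquad B=F_{M\setminus e/f}+F_{M/e/f}.
\]
Both are positive by Lemma~\ref{lem.one}, and we may assume that $A\ge B$. Expanding on $e$ and $f$ gives
\begin{align*}
 F_M-F_{M\setminus e}\big|_{v_f\to v_e\pa v_f}
 &=-v_eF_{M/e\setminus f}+v_ev_fF_{M/e/f}+v_e(1+v_f)F_{M\setminus e/f}\\
 &=-v_e\,(A-y_fB).
\end{align*}
This is positive, since $v_e<0$ and $y_f<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.min}]
We need $N$ with $r(N)=r(M)$ and $F_M\ge F_N$. If $|E|=2$, take $N=M$. Otherwise Lemma~\ref{lem.flex} allows us to apply \eqref{par}, \eqref{ser} or Lemma~\ref{lem.move}. In each case we get $F_M\ge\lambda F_{M'}$, where $M'$ is a connected matroid on $E\setminus e$ in which $f$ carries a combined weight from $I$. Here $\lambda$ is the prefactor of \eqref{ser} in the series case, and is $1$ otherwise.

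Choose $N'$ for $M'$ by induction. Form $N$ by adding $e$ in series with $f$ in the series case, and in parallel with $f$ otherwise. Then $r(N)=r(M)$ and $F_N(\bv)=\lambda F_{N'}\le F_M(\bv)$. If $M$ is not series-parallel, then Lemma~\ref{lem.move} is used at least once, so the inequality is strict.
\end{proof}

\section{Arbitrary sets of weights}\label{sec.sets}

\begin{proof}[Proof of Theorem~\ref{thm.sets}]
Necessity follows from Theorem~\ref{thm.JS}(d). Conversely, suppose that $\V\subseteq I$ is not $m$-admissible. By Theorem~\ref{thm.min} there is a bad series-parallel graph with weights in $\V$ and $n\ge m$ edges. Take $n$ minimal, and suppose that $n\ge m+3$.

Fix an edge, and consider a binary decomposition tree for the network formed by the other edges. Let $R_0$ be a deepest leaf, and let $R_1$ and $R_2$ be the subnetworks at its parent and grandparent. Then $R_2$ has at most four edges. Reducing $R_i$ to one edge, of weight $z_i$ say, gives a bad weighted matroid. By Lemma~\ref{lem.one}, each $z_i$ has exactly one negative coordinate and $\sigma(z_i)\ge u_*$. By Lemma~\ref{lem.ideal}, $\sigma(z_0)\ge\sigma(z_1)\ge\sigma(z_2)$.

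For some $i<j$, the same coordinate is negative in $z_i$ and $z_j$. Suppose that it is $y$, the other case being dual. Then $y(z_i)\le y(z_j)<0$. Reduce $R_j$ to one edge, and regard $F$ as an affine function of the $y$-coordinate of that edge. It is positive at $0$ by Lemma~\ref{lem.one}, and nonpositive at $y(z_j)$. It is therefore nonpositive at $y(z_i)$.

So replacing $R_j$ by a copy of $R_i$ gives a bad series-parallel graph with weights in $\V$. It has between $n-3$ and $n-1$ edges, contrary to the choice of $n$.
\end{proof}

\begin{remark}
For a closed interval $\V\subseteq I$ the criterion can be checked in $O(m^2)$ arithmetic operations. Put $H_1=\V$, and let $H_n$ be the convex hull of the intervals $H_i\pa H_{n-i}$ and $H_i\se H_{n-i}$ for $0<i<n$. Both operations are monotone in each argument separately. Hence the endpoints of $H_n$ are the extreme effective weights of $n$-edge series-parallel networks. By \eqref{two}, $\V$ is $m$-admissible if and only if $(1+v)(1+v')/t<1$ whenever $v$ is an endpoint of $H_1$ and $v'$ is an endpoint of $H_{m-1}$, $H_m$ or $H_{m+1}$.
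\end{remark}

\begin{example}
Two consecutive sizes would not suffice. Take $q=9/8$ and $\V=\{-3/2\}$, the left endpoint of $I$. Here $u_*=s=1/2$, so in a bad series-parallel graph the effective weight of every subnetwork is an endpoint of $I$. A right endpoint arises only from two left endpoints in parallel, and a left endpoint only from a single edge or from two right endpoints in series. Left and right networks thus have $1$ and $2$ edges modulo $3$, respectively, and all these sizes occur. By \eqref{two}, a bad graph with $n$ edges exists if and only if $3$ divides $n$.
\end{example}

\section{The Huffman algorithm}\label{sec.huff}

In this section and the next we assume that $q\le9/8$. A \emph{list} is a finite multiset of at least two numbers in $(-1,s]$. A list $(a_e)_{e\in E}$ is \emph{bad} if there is a bad weighted matroid on $E$ with $v_e\in K(a_e)$ for all $e$. We call such a weighted matroid a \emph{witness}.

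By Theorem~\ref{thm.min} a witness can be taken series-parallel. By multiaffinity each $v_e$ can be taken to be an endpoint of $K(a_e)$. A bad list stays bad when entries are increased, and by Lemma~\ref{lem.one} all its entries lie in $[u_*,s]$. Put
\[
 \Phi(a,b)=\begin{cases}ab/t&\text{if }t>0,\\ -p(a)\,b/t&\text{if }t<0.\end{cases}
\]
The following theorem decides whether any given list is bad.

\begin{theorem}\label{thm.huff}
Let $U$ be a list with entries in $[u_*,s]$.
\begin{itemize}
\item[(a)] If $U=(a,b)$, then $U$ is bad if and only if $\Phi(a,b)\ge1$.
\item[(b)] If $U$ has at least three entries, then $U$ is bad if and only if replacing its two largest entries $a,b$ by $a\circ b$ gives a bad list.
\end{itemize}
\end{theorem}

Part (a) follows from \eqref{two}. A witness at the endpoints must use two endpoints on the same side if $t>0$, and on opposite sides if $t<0$. By duality we may take the second weight to be a left endpoint, and then $F=1-\Phi(a,b)$. For part (b) we need three lemmas.

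\begin{lemma}\label{lem.pair}
Any two entries of a bad list form a bad list.
\end{lemma}

\begin{proof}
In a series-parallel witness, keep one of the two elements and reduce all the others to a single element. By Lemma~\ref{lem.ideal}, its strength is at most the second entry.
\end{proof}

\begin{lemma}\label{lem.merge}
A list with at least three entries, all in $[u_*,s]$, is bad if and only if replacing some two entries $a,b$ by $a\circ b$ gives a bad list.
\end{lemma}

\begin{proof}
Suppose that the shorter list is bad, and take a witness at the endpoints. By \eqref{pcirc}, the element with entry $a\circ b$ has $y=ab$ or $x=ab$. In the first case replace it by two parallel elements with $y=-a$ and $y=-b$. In the second replace it by two series elements with $x=-a$ and $x=-b$. We call this \emph{splitting} the element. The result is a witness at the endpoints for the longer list.

Conversely, take a series-parallel witness for the longer list, and let $g$ be an element with the smallest entry $c$. There is a series or parallel pair $e,f$ avoiding $g$, and by duality we may suppose it parallel. Let its entries be $a,b$, and reduce it to one element with coordinate $y=y_ey_f$. It suffices to show that
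\[
 -(a\circ b)\le y\le ab.
\]

We have $a^2,b^2\ge t$. This is trivial if $t<0$, and if $t>0$ it follows from Lemma~\ref{lem.pair}, which gives $ac,bc\ge t$. Hence $p(a)\le a$ and $p(b)\le b$, so $|y|\le ab$. If $t<0$, then $a\circ b\ge ab$ and we are done.

Let $t>0$. Then $a\circ b\ge0$, so we may assume that $y<0$, say $y_e<0<y_f$. Thus $-y\le ap(b)$. Reduce all elements other than the combined one to a single element, with coordinate $y'$. Its weight lies in $K(c)$ by Lemma~\ref{lem.ideal}. By \eqref{two},
\[
 t\le yy'\le ap(b)\,c\le ab\,p(b).
\]
The identity
\[
 a\circ b-ap(b)=\frac{(1+a)\bigl(ab\,p(b)-t\bigr)}{1-ab}
\]
now gives $-y\le a\circ b$.
\end{proof}

\begin{lemma}\label{lem.exchange}
Let $a,b,c,d\in[u_*,s]$, and let $a_1\ge a_2\ge a_3\ge a_4$ be the same numbers in order. Let $L$ be a possibly empty multiset. If $(a\circ b,\,c\circ d,\,L)$ is a bad list, then so is $(a_1\circ a_2,\,a_3\circ a_4,\,L)$.
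\end{lemma}

\begin{proof}
Use Lemma~\ref{lem.merge} repeatedly to shorten the given list to a bad list with two entries. Take a witness at the endpoints for that list, and split back. This produces a witness $(N,\bv)$ at the endpoints for the given list.

An element $e$ created by splitting has the following property: either $y_e>0$ and contracting $e$ leaves a connected matroid, or $x_e>0$ and deleting $e$ leaves a connected matroid. Splitting other elements preserves this property. So if $L$ is nonempty, at most one element of $N$ lacks it.

Let $g,h$ be the elements with entries $a\circ b$ and $c\circ d$. By symmetry and duality we may assume that $y_g=ab$ and that, if $L$ is nonempty, $N/g$ is connected. Write $P=y_g$, and write $Q$ for the coordinate of $h$ that equals $cd$. Now let $P$ and $Q$ vary in $[0,s^2]$, keeping the other weights fixed. Put $\Psi=F_N$ if $Q=y_h$, and $\Psi=(1-Q)F_N$ if $Q=x_h$. In both cases
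\[
 \Psi(P,Q)=A-BP-CQ-DPQ
\]
for some constants $A,B,C,D$.

We claim that $B\ge0$. If $L$ is nonempty, then by \eqref{dc} $B$ is the value of $F_{N/g}$ at $Q=0$, which is positive by Lemma~\ref{lem.one}. If $L$ is empty, then by \eqref{two} $B$ is the value of $y_h/t$ at $Q=0$, which is $0$ or $1$.

Restrict $\Psi$ to the arc $PQ=abcd$, $a_3a_4\le P\le a_1a_2$. As a function of $P$ it is concave if $C\ge0$ and decreasing if $C<0$. It is nonpositive at $P=ab$, and hence at one end of the arc. That end gives a bad weighted matroid in which $g$ and $h$ have positive coordinates $a_1a_2$ and $a_3a_4$, in some order. By Lemma~\ref{lem.one} their strengths are $a_1\circ a_2$ and $a_3\circ a_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.huff}(b)]
The ``if'' part is contained in Lemma~\ref{lem.merge}. We prove the converse by induction on the length of $U$. By Lemma~\ref{lem.merge} we can write $U=(a,b,c,L)$, where $a\ge b$, no entry of $L$ exceeds $c$, and $U'=(a\circ b,c,L)$ is bad. If $c\le b$ we are done, so assume that $c>b$. Recall that $u_*\le a\circ b\le b$.

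(i) Suppose that $L=(d,L')$, where $d$ is the largest entry of $L$ and $d>a\circ b$. By induction $(a\circ b,c\circ d,L')$ is bad. Lemmas~\ref{lem.exchange} and~\ref{lem.merge} show that $(a_1\circ a_2,a_3,a_4,L')$ is bad. As $a_1,a_2$ are the two largest entries of $U$, we are done.

(ii) Suppose that no entry of $L$ exceeds $a\circ b$. The two largest entries of $U$ are $a$ and $c$, so we must show that $(a\circ c,b,L)$ is bad. We have $a\circ b\le a\circ c\le s$ and
\begin{equation}\label{three}
 (a\circ c)\,b-(a\circ b)\,c=\frac{(c-b)\bigl(t+ac\,(a\circ b)\bigr)}{1-ac}.
\end{equation}
If $L$ is empty, it suffices to note that $\Phi(a\circ c,b)\ge\Phi(a\circ b,c)$. For $t>0$ this follows from \eqref{three}, and for $t<0$ both sides equal $-abc/t$.

If $L$ has an entry $d$, then $((a\circ b)\circ c,L)$ is bad by induction. When $t<0$, Lemma~\ref{lem.pair} and part (a) give $(a\circ b)\,cd\ge-t$, and we have $d\le a$. So \eqref{three} is nonnegative for either sign of $t$. Therefore $((a\circ c)\circ b,L)$ is bad, and Lemma~\ref{lem.merge} shows that $(a\circ c,b,L)$ is bad.
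\end{proof}

\section{The optimal intervals}\label{sec.opt}

\begin{proof}[Proof of Theorem~\ref{thm.opt}]
Let $u\in[u_*,s]$. By Lemma~\ref{lem.ideal} and the monotonicity of $\circ$, the $m$-sequence of $u$ is nonincreasing as long as it stays in $[u_*,s]$. So $i$ steps of the algorithm of Theorem~\ref{thm.huff} turn the list of $m$ copies of $u$ into $(w_{2i+1},\dots,w_{m+i})$. The original list is therefore bad if and only if
\begin{equation}\label{badu}
 w_i\ge u_*\ \text{ for all }i,\qquad\text{and}\qquad\Phi(w_{2m-3},w_{2m-2})\ge1.
\end{equation}

This holds for $u=s$, since $s\circ s=s$ and $\Phi(s,s)=s/u_*$. By monotonicity and continuity, the $u$ satisfying \eqref{badu} form an interval $[u_m,s]$. Suppose that $\Phi>1$ at $u=u_m$. As $\Phi(a,b)\le b/u_*$, the last term, and hence every term, exceeds $u_*$. Then \eqref{badu} persists for slightly smaller $u$, a contradiction. So $\Phi=1$ at $u_m$, which is equation \eqref{crit}.

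The terms of a positive $m$-sequence increase strictly with $u$, and $\Phi$ is strictly increasing in both arguments where they and $\Phi$ are positive. This gives uniqueness. It also shows that $u_m=s$ if $q=9/8$, and $u_m<s$ if $q<9/8$.

\smallskip
(d) Removing the first $2m$ terms from the $2m$-sequence of $u$ leaves the $m$-sequence of $u\circ u$. Hence $u_{2m}\circ u_{2m}=u_m$, that is, $u_{2m}=\sqrt{p(u_m)}$.

Let $q<9/8$. For $u_*\le u<s$ we have $u\circ u<u\circ s\le u$. Take $u=u_{m+1}$, and remove the first two terms of its $(m+1)$-sequence. What remains obeys the recursion in \eqref{seq}, starting from $u,\dots,u,u\circ u$. The $m$-sequence of $u$ dominates it term by term, and does so strictly in one of the last two terms. So the $m$-sequence of $u$ satisfies \eqref{badu} with $\Phi>1$, and $u_{m+1}>u_m$.

The limit $\ell$ of the $u_m$ satisfies $\ell\circ\ell=\ell$, so $\ell=s$. The smooth map $u\mapsto\sqrt{p(u)}$ has derivative $(1-s)/(2s)=2^{-\alpha}\in(0,1)$ at its fixed point $s$. Thus $s-u_{2^k}=\Theta(2^{-\alpha k})$, and monotonicity in $m$ gives the stated estimate.

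\smallskip
(a) Any $n\ge m$ weights from $\V_m$ lie in $K(u)$ for some $u<u_m\le u_n$. The list of $n$ copies of $u$ is not bad.

\smallskip
(b) Take a series-parallel witness at the endpoints for $m$ copies of $u_m$. It has $F\le0$, while $F\ge0$ by (a) and continuity. This is the required zero. An admissible self-dual interval lies in $I$. If it had a point outside $\V_m$, it would contain $K(u_m)$, which is impossible.

An open interval properly containing $\V_m$ contains a neighborhood of one endpoint of $\V_m$. After dualizing the witness if necessary, some element carries this endpoint. As a function of that weight, $F$ is affine, vanishes at the endpoint, and is positive at $-1\in\V_m$ by Lemma~\ref{lem.one}. Moving the weight slightly outwards makes $F$ negative. It stays negative when the other weights are moved slightly into $\V_m$. So the larger interval is not $m$-admissible.

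\smallskip
(c) By Theorem~\ref{thm.JS}(d) and duality, it suffices to find, for each $u\in[u_m,s]$, a series-parallel matroid with $m$ elements that is bad at the constant weight $-(1+u)$. If $q<1$ and $m=2$, take $U_{1,2}$, for which $F=1-u^2/t\le0$. If $q>1$ and $m=3$, then $u_3^3=-t$, and we take $U_{1,3}$, for which $F=1+u^3/t\le0$.

To pass from $m$ to $2m$, let $u\in[u_{2m},s]$. Then $u\circ u\in[u_m,s]$. Dualize the example for $u\circ u$, so that every element has $y=u^2$, and split every element into a parallel pair.
\end{proof}

\begin{remark}
The examples in (c) have all weights equal. For those $m$, the interval $\V_m$ is thus optimal for the sign of the two-variable Tutte polynomial as well.
\end{remark}

\section{Matroids that are not series-parallel}\label{sec.nonsp}

We return to the full range $0<q\le32/27$, $q\ne1$.

\subsection{The exceptional values of $q$}

We use Crapo's invariant $\beta$, a nonnegative integer that satisfies $\beta(M)=\beta(M\setminus e)+\beta(M/e)$ when $e$ is not a loop or coloop. For $|E|\ge2$ it is positive exactly when $M$ is connected \cite{Crapo}. It equals $1$ exactly when $M$ is series-parallel \cite{Bry}, and it equals $2$ exactly when $M$ is a series-parallel extension of $U_{2,4}$ or $M(K_4)$ \cite{Oxley82}.

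\begin{lemma}\label{lem.small}
If $(M,\bv)$ is bad and $M$ is not series-parallel, then $M$ has a minor isomorphic to $U_{2,4}$ or $M(K_4)$ that is bad for some weights in $I$.
\end{lemma}

\begin{proof}
Let $N$ be a smallest connected minor of $M$ that is not series-parallel and is bad for some weights. It has no series or parallel pair, so it has three flexible elements. Suppose that $\beta(N)\ge3$. Each flexible $e$ has $\beta(N\setminus e)\ge2$ or $\beta(N/e)\ge2$, and two of them satisfy the same alternative. Lemma~\ref{lem.move} or its dual then contradicts minimality. Hence $\beta(N)=2$, and $N$ is $U_{2,4}$ or $M(K_4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.nonsp}(a,b)]
Since $U_{2,4}$ is not graphic, Lemma~\ref{lem.small} reduces (a) to $M(K_4)$, and (b) to $M(K_4)$ and $U_{2,4}$. Direct expansion gives
\begin{align*}
 tF_{U_{2,4}}&=\prod_e y_e+t\Bigl(2+t-\sum_ey_e\Bigr),\\
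 tF_{M(K_4)}&=-\prod_e y_e+t\sum_S\prod_{e\in S}y_e+t(1+t)\Bigl(2+t-\sum_ey_e\Bigr),
\end{align*}
where $S$ runs over the four triangles and the three perfect matchings of $K_4$. By multiaffinity we may take each $y_e\in\{-s,s^2\}$. Both matroids are self-dual, so we may assume that $H=\{e:y_e=-s\}$ contains at least half of the elements. Substituting $t=s^3+s^2-s$ gives $tF=s(1+s)^jg(s)$, with $j$ and $g$ as follows.
\[
\begin{array}{l|l|c|l|c}
 &H&j&g(s)&\text{zero in }(0,1)\\ \hline
 U_{2,4}&|H|=4&2&s^3+3s-2&0.596\ldots\\
 &|H|=3&1&s^4-s^3+2s^2+2s-2&0.638\ldots\\
 &|H|=2&1&2s^4-2s^3+s^2+3s-2&0.603\ldots\\ \hline
 K_4&K_4&3&s^5+3s^3-5s^2+5s-2&0.625\ldots\\
 &K_4\setminus e&3&s^5-s^4+6s^3-8s^2+6s-2&0.613\ldots\\
 &C_4&3&s^5-3s^4+11s^3-12s^2+7s-2&0.621\ldots\\
 &K_3+\text{edge}&3&s^5-4s^4+10s^3-11s^2+7s-2&0.622\ldots\\
 &K_{1,3}&3&3s^5-8s^4+14s^3-14s^2+8s-2&0.614\ldots\\
 &K_3&3&2s^5-9s^4+15s^3-14s^2+8s-2&0.612\ldots\\
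 &\text{3-edge path}&3&2s^5-8s^4+16s^3-15s^2+8s-2&0.615\ldots
\end{array}
\]
In every row, the coefficients of $(1+z)^{\deg g}g(1/(1+z))$ have exactly one change of sign. By Descartes' rule, $g$ has exactly one zero in $(0,1)$, where it passes from negative to positive. The same is true of $t$, with zero $(\sqrt5-1)/2=0.618\ldots$.

So $F\le0$ exactly when $s$ lies between the zero of $t$ and the zero of $g$, the latter included. Thus $U_{2,4}$ has bad weights exactly for $s\in[0.596\ldots,0.638\ldots]$, and $M(K_4)$ exactly for $s\in[0.612\ldots,0.625\ldots]$. The images of these intervals under $q=(1+s)^2(1-s)$ are the intervals in (b) and (a), respectively.
\end{proof}

\subsection{Large 3-connected matroids}

Call $X\subseteq E(M)$ \emph{free} if, for every $Y\subsetneq X$, the matroid $M\setminus Y$ is connected, has at least four elements, and has every element of $X\setminus Y$ flexible. A free set is coindependent.

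\begin{lemma}\label{lem.free}
Let $(M,\bv)$ be bad, and let $N$ be a 3-connected minor of $M$ with a free set of size $k\ge3$. Then $s^{k-2}>|t|$.
\end{lemma}

\begin{proof}
We may take $(M,\bv)$ to be a smallest bad weighted matroid with a minor isomorphic to $N$. Since $N$ is simple and cosimple, $M$ has no series or parallel pair.

Suppose that $M$ is not 3-connected. Some piece has an $N$-minor, and some leaf of the tree is a different piece. That leaf contains a flexible element $e$, and both $M\setminus e$ and $M/e$ have an $N$-minor. One of them is bad by \eqref{dc}, a contradiction. So $M$ is 3-connected, and all its elements are flexible. Write $N\cong M\setminus D/C$. If $D$ or $C$ had two elements, then Lemma~\ref{lem.move} or its dual would contradict minimality. Hence $M$ arises from $N$ by at most two single-element extensions or coextensions, each giving a connected matroid.

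We check that each such step, adding an element $a$, costs a free set $X$ at most one element. A single-element extension or coextension of a connected matroid is connected unless the new element is a loop or coloop. So we need only ensure that $a$ does not become a loop or coloop when we delete some elements of $X$ and contract at most one. For an extension, $a$ is spanned by the old elements outside $X$, and it suffices to discard the element of $X$ parallel to $a$, if there is one. For a coextension, $a$ is parallel to no element, and $X\cup\{a\}$ contains at most one cocircuit. It suffices to discard from $X$ one element of that cocircuit.

Thus $M$ has a free set $X$ of size $k-2$. Apply Lemma~\ref{lem.move} repeatedly within $X$ until one of its elements is left. We obtain a bad weighted matroid in which that element has $|y|=\prod_{e\in X}|y_e|\le s^{k-2}$. Lemma~\ref{lem.one} gives $|y|>|t|$.
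\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.nonsp}(c)]
Choose $n\ge6$ with $s^{n-5}\le|t|$. Ding, Oporowski, Oxley and Vertigan \cite{DOOV} proved that every sufficiently large 3-connected matroid, or its dual, has one of the following minors $N$:
\begin{itemize}
\item $U_{2,n+2}$;
\item $M(K_{3,n})$;
\item the wheel or the whirl of rank $n$;
\item the dual of a rank-$n$ spike with tip.
\end{itemize}
Let $X$ consist, respectively, of any $n-3$ elements; of $n-3$ edges at one vertex of degree $n$; of $n-3$ spokes; and of one non-tip element from each of $n-3$ legs.

For $Y\subsetneq X$, the matroid $N\setminus Y$ is obtained from a 3-connected matroid with at least four elements by series and parallel extensions that avoid $X\setminus Y$. In the second case that matroid comes from $K_{3,n-|Y|}$ with at most one added edge, and in the other cases it belongs to the same family as $N$. So $X$ is free. By Lemma~\ref{lem.free} and duality, no sufficiently large 3-connected matroid is bad.
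\end{proof}

\section{Further questions}\label{sec.further}

For the values of $m$ not covered by Theorem~\ref{thm.opt}(c), we have not found a closed description of the maximal admissible intervals that are not self-dual. Any given closed interval can be tested by the recursion of Section~\ref{sec.sets}.

The size bound implicit in Theorem~\ref{thm.nonsp}(c) comes from a Ramsey-type theorem and is very large. Is it in fact of order $\log(1/|q-1|)$ as $q\to1$?

Finally, the graphs that rule out weights beyond $I$ are series-parallel, so one may ask for the optimal region for 3-connected matroids. The arguments given here do not reach beyond $I$, because Lemma~\ref{lem.one} relies on closure under both series and parallel connection.

\end{document}
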